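\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\up}{\mathsf{up}}
\newcommand{\dn}{\mathsf{down}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\mate}{\mathsf{mate}}
\newcommand{\nxt}{\mathsf{next}}
\DeclareMathOperator{\digit}{digit}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\bit}{in}

\begin{document}
\title{Deterministic Volume Complexity Between $\log^* n$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three deterministic \emph{volume complexities} are known for locally checkable labeling problems (LCLs) in bounded-degree graphs: $\Theta(1)$, $\Theta(\log^* n)$, and $\Theta(n)$. Rosenbaum and Suomela (PODC 2020) conjectured that there is nothing between $\omega(\log^* n)$ and $o(n)$. We show that the conjecture is false. For every integer $k \ge 1$ we construct an LCL whose deterministic volume complexity is $\Theta(\log^k n)$, and we also obtain infinitely many classes of polynomial, sublinear complexity. The case $k=1$ shows that the known gap above $\log^* n$ ends exactly at $\log n$. Our problems ask adjacent parts of the graph to choose distinct dyadic fractions. By unfolding self-loops we force denominators that are polynomial in $n$, and by using identifiers as numerators we show that such denominators are enough.
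\end{abstract}

\section{Introduction}

The \emph{volume complexity} of a graph problem is the number of nodes that one node has to inspect in order to produce its own part of a solution. Rosenbaum and Suomela \cite{RS20} introduced this measure and studied it for locally checkable labeling problems (LCLs). They found infinitely many randomized complexity classes, but only three deterministic ones, and they conjectured that no LCL has a deterministic volume complexity between $\omega(\log^* n)$ and $o(n)$; see also \cite{BGR21,GRB22}. We disprove this conjecture. In particular, we present an LCL whose deterministic volume complexity is $\Theta(\log n)$.

\subsection{Randomized algorithms can exploit the size of the graph}

An algorithm that sees $o(n)$ nodes can still benefit from knowing that there are only $n$ of them. For example, a random downward walk in a full binary tree with $n$ nodes reaches a leaf in $O(\log n)$ steps with high probability. Sampling arguments of this kind give LCLs of randomized volume complexity $\Theta(\log n)$ and $\tilde\Theta(n^{1/k})$ \cite{RS20}. Peng \cite{Peng26} recently added further polylogarithmic and polynomial classes.

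\subsection{Deterministic algorithms seem unable to do so}\label{ssec:intro-det}

Against a deterministic algorithm, an adversary can build the tree on the fly and hide all leaves for $\Omega(n)$ probes. Accordingly, the leaf coloring problem of \cite{RS20} has deterministic volume complexity $\Theta(n)$. The same holds for coloring trees of sufficiently large constant degree with a fixed number of colors \cite{BGR21}.

The other end of the scale is well understood. Nothing lies between $\omega(1)$ and $o(\log^* n)$ \cite{GRB22}, and problems such as $(\Delta+1)$-coloring have volume $\Theta(\log^* n)$ \cite{EMR18,Linial92}. Moreover, deterministic volume $o(\log n)$ implies volume $O(\log^* n)$. This follows from the speedup technique of Chang, Kopelowitz, and Pettie \cite{CKP19}: we tell the algorithm that $n$ is a constant, and we replace the identifiers with a coloring, computed as in \cite{EMR18}, that repeats no color within the radius of the algorithm.

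\subsection{What about the identifiers?}

It is tempting to apply the same speedup to any deterministic algorithm of volume $o(n)$, as such an algorithm never sees enough nodes to notice that we lied about $n$.

The difficulty is that identifiers come from a set of size $n^{O(1)}$. An algorithm of volume $C \log n$ may follow any path of length $C\log n$. For a large $C$, there can be more nodes within its reach than there are identifiers, so we cannot keep all of them distinct. On the other hand, each execution sees only a tiny fraction of these nodes. Is this a weakness of the speedup argument, or can an algorithm really benefit from short identifiers? We show that it can.

\subsection{Contributions}

Our problems have a finite automaton as a parameter. Let $D = \{0,1,2,3\}$, and let $M = (Q,\delta)$ consist of a finite nonempty set $Q$ and a partial function $\delta\colon Q \times D \to Q$. A word over $D$ is \emph{readable from} $q \in Q$ if all transitions are defined when we read it starting in state $q$. The \emph{growth} of $M$ is
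\[
    g_M(t) = \max_{q \in Q}\, \bigl|\{ a \in D^* : |a| \le t \text{ and $a$ is readable from $q$} \}\bigr|.
\]
For each $M$ we define an LCL $\Pi_M$ on graphs of maximum degree $8$. There is no promise on the graph or on its input labels. All logarithms are in base $2$.

\begin{theorem}[Upper bound]\label{thm:upper}
Fix an automaton $M$. If the identifiers have $L$ bits, then $\Pi_M$ can be solved by a deterministic algorithm of volume $O(L + g_M(L))$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Fix an automaton $M$ and let $n \ge 64$. Every deterministic or randomized algorithm that solves $\Pi_M$ in $n$-node graphs has volume at least $g_M\bigl(\lfloor \frac16 \log n \rfloor\bigr)$.
\end{theorem}

As usual, the identifiers are at most $n^\alpha$ for a fixed $\alpha \ge 1$, so $L = \alpha \log n + O(1)$. Let $Q = \{1,\dotsc,k\}$, with $\delta(q,0) = q$ for all $q$ and $\delta(q,1) = q+1$ for $q < k$. The words readable from state $1$ are the binary words with fewer than $k$ ones, and $g_M(t) = \Theta(t^k)$. Hence the two bounds match:

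\begin{corollary}\label{cor:polylog}
For every integer $k \ge 1$, there is an LCL whose deterministic and randomized volume complexities are both $\Theta(\log^k n)$.
\end{corollary}

By the discussion in Section~\ref{ssec:intro-det}, $\Theta(\log n)$ is the lowest complexity that a counterexample to the conjecture could have.

Next, let $Q = \mathbb{Z}_s$, with $\delta(q,0) = q+1$ for all $q$ and $\delta(0,1) = 1$. Then $g_M(t) = \Theta(2^{t/s})$, and we obtain:

\begin{corollary}\label{cor:poly}
For every integer $s \ge 2$, there is an LCL whose deterministic volume complexity is $\Omega(n^{1/(6s)})$ and $O(n^{\alpha/s})$. In particular, there are infinitely many distinct deterministic complexities that are both $n^{\Omega(1)}$ and $o(n)$.
\end{corollary}

We do not determine the exact exponents in Corollary~\ref{cor:poly}. Table~\ref{tab:classes} summarizes the classes.

\begin{table}[h]
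    \centering
    \begin{tabular}{lll}
        \toprule
        Deterministic volume & Example & Reference \\
        \midrule
        $\Theta(1)$ & constant output & \\
        $\Theta(\log^* n)$ & $(\Delta+1)$-coloring & \cite{EMR18,Linial92} \\
        $\Theta(\log^k n)$ for $k = 1,2,\dotsc$ & $\Pi_M$ with $g_M(t) = \Theta(t^k)$ & this work \\
        $n^{\Theta(1/s)}$ for large $s$ & $\Pi_M$ with $g_M(t) = \Theta(2^{t/s})$ & this work \\
        $\Theta(n)$ & leaf coloring & \cite{RS20} \\
        \bottomrule
    \end{tabular}
    \caption{Deterministic volume complexities of LCLs.}\label{tab:classes}
\end{table}

\subsection{Key new ideas}

Our lower bound resembles that of Dahal and Suomela \cite{DS23} for maximal fractional matchings. They treat the \emph{denominator} of an output value as the critical resource. Starting from one node with self-loops, they repeatedly unfold a loop, and each step forces a denominator at least twice as large as before. Our argument has a similar form, with three differences:
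\begin{itemize}
    \item In \cite{DS23} a value is a single output label, and the number of steps is limited by the degree. We replace the node with a bounded-degree \emph{gadget} that has many loops, and we write the value of the gadget along a path, one binary digit per node. The number of steps can then grow with $n$.
    \item In \cite{DS23} the doubling comes from the parity of a sum, and loops unfold into directed paths. Here it comes from the pigeonhole principle, as adjacent gadgets need distinct values, and loops unfold into undirected edges as in \cite{GHS17}.
    \item We make large denominators expensive. To use the $j$th binary digit, a gadget has to compute the parity of $g_M(j)$ input bits.
\end{itemize}
With $n$ nodes we can afford $\Omega(\log n)$ doubling steps, and this gives the lower bound. On the other hand, a denominator larger than $2^L$ is never needed: each gadget can use the identifier of its corner node as the numerator. This works without any sampling, no matter how large the gadget appears to be.

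It remains to deal with inputs that do not consist of gadgets. As is common in LCL constructions \cite{BHK18,BBOS20}, we excuse the nodes that exhibit a chain of pointers to a local defect. However, our algorithm cannot afford to scan a gadget for defects. Instead, each node walks to the corner along two routes and complains if the results disagree. We show that these complaints form valid chains, even though a complaining node need not have seen any defect.

\section{Preliminaries}

\subsection{Model of computing}

\paragraph{LCL problems \cite{NS95}.}
The input is a simple graph of bounded degree in which nodes and half-edges carry labels from a finite set. The task is to give each node an output label from a finite set. The output is \emph{valid} if every node satisfies a constraint that depends only on its labeled neighborhood of some constant radius.

\paragraph{Volume model \cite{RS20}.}
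The $n$ nodes have distinct identifiers from $\{1,\dotsc,n^\alpha\}$, and the algorithm knows $n$ and $\alpha$. The algorithm is executed separately for each node $z$. Initially, only $z$ is \emph{discovered}. In one \emph{probe}, the algorithm chooses a discovered node and one of its incident edges, and it discovers the other endpoint. It learns the identifier, degree, and input labels of each discovered node. Finally, it announces the output of $z$. The \emph{volume} of the algorithm is the worst-case number of nodes discovered in one execution.

The outputs of a deterministic algorithm must always be valid. For a randomized algorithm, they must be valid with probability at least $1-1/n$. Our lower bound also allows shared randomness and probes to arbitrary identifiers, as in local computation algorithms \cite{RTVX11}.

\subsection{Graphs and pointers}

In the input of $\Pi_M$, each node $z$ has a bit $\bit(z)$, and each half-edge has one of the eight \emph{tags}
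\[
    \up,\quad \lft,\quad \rgt,\quad \mate,\quad \dn_c \ \ (c \in D).
\]
An edge is \emph{proper} if its two tags are $\lft$ and $\rgt$, or $\up$ and $\dn_c$, or $\mate$ and $\mate$, and if at each endpoint no other half-edge has the same tag. We ignore all other edges.

The proper edges define partial functions that we call \emph{pointers}. For example, $\lft(z)$ is the other endpoint of the proper edge that has the tag $\lft$ at $z$. In any input, $\lft$ and $\rgt$ are inverses of each other, and $\mate(z) \ne z$. If $\up(z)$ exists, there is a unique $c \in D$ with $\dn_c(\up(z)) = z$, and we write $\digit(z) = c$. We also define the partial functions
\[
    \nxt_c(z) = \lft(\dn_c(z)).
\]
Each of these can be evaluated with $O(1)$ probes.

\begin{definition}[intact nodes]
A node $z$ is \emph{intact} if the following conditions hold; in each equation, both sides must be defined.
\begin{enumerate}[label={\bfseries I\arabic*},leftmargin=*]
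    \item If $z$ has both $\up$ and $\lft$, then $\lft(\up(z)) = \up(\lft(z))$ and $\digit(z) = \digit(\lft(z))$.
    \item If $z$ has $\up$ but no $\lft$, then $\up(z)$ has no $\lft$. If $z$ has $\lft$ but no $\up$, then $\lft(z)$ has no $\up$.
    \item If $z$ has both $\mate$ and $\rgt$, then $\mate(\rgt(z)) = \rgt(\mate(z))$.
\end{enumerate}
\end{definition}

\subsection{The problem}

The output of a node $z$ consists of
\begin{itemize}[noitemsep]
    \item three bits that tell whether $z$ is \emph{flagged}, \emph{active}, and \emph{searching},
    \item a \emph{symbol} $\sym(z) \in D \cup \{\#, \bot\}$, where $\bot$ is called \emph{blank}, and
    \item a \emph{parity} $p_q(z) \in \{0,1\}$ for each $q \in Q$.
\end{itemize}
Every node $z$ has to satisfy the following constraint.
\begin{enumerate}[label={\bfseries C\arabic*},leftmargin=*,start=0]
    \item If $z$ is flagged and intact, then at least one of $\up(z)$, $\lft(z)$, and $\up(\lft(z))$ exists and is flagged.
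\end{enumerate}
If no node within distance $2$ of $z$, including $z$, is flagged, then $z$ also has to satisfy these constraints:
\begin{enumerate}[label={\bfseries C\arabic*},leftmargin=*]
    \item If $z$ has no $\up$, and $\lft(z)$ exists and has neither $\up$ nor $\lft$, then $z$ is active.
    \item If $z$ is active, then $\nxt_c(z)$ is active whenever it exists, and for each $q \in Q$,
    \[
        p_q(z) \equiv \bit(z) + \sum_c p_{\delta(q,c)}(\nxt_c(z)) \pmod 2.
    \]
    The sum is over all $c$ for which both $\delta(q,c)$ and $\nxt_c(z)$ exist.
    \item If $\sym(z)$ is not blank, then:
    \begin{enumerate}[label=(\alph*),noitemsep]
        \item if $z$ has both $\up$ and $\lft$, then $\up(\lft(z))$ exists and has the same symbol as $z$;
        \item if $z$ has $\up$ but no $\lft$, then $\sym(z) = \digit(z)$;
        \item if $z$ has $\lft$ but no $\up$, then $z$ is active and $\sym(z) \in \{0,1\}$;
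        \item if $z$ has neither, then $\sym(z) = \#$.
    \end{enumerate}
    \item If $\mate(z)$ exists, both $z$ and $\mate(z)$ are active, and neither of them has $\lft$, then $z$ is searching.
    \item If $z$ is searching, then at least one of the following holds:
    \begin{enumerate}[label=(\alph*),noitemsep]
        \item $\rgt(z)$ exists and is searching;
        \item $\rgt(z)$ does not exist and $\sym(z)$ is not blank;
        \item $\mate(z)$ exists, and $z$ and $\mate(z)$ have distinct non-blank symbols.
    \end{enumerate}
\end{enumerate}
The label sets are finite and all constraints have constant radius, so $\Pi_M$ is an LCL.

\section{Lower bound result}

We now prove Theorem~\ref{thm:lower}. Throughout this section, $h = \lfloor \frac16 \log n \rfloor \ge 1$.

\subsection{Gadgets and self-loops}

A \emph{gadget} has the nodes $(a,j)$, where $a$ is a word over $D$ with $|a| \le h$, and $0 \le j \le 2h$. Its edges are given by
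\[
    \rgt(a,j) = (a,j+1) \ \text{ for } j < 2h,
    \qquad
    \dn_c(a,j) = (ac,j) \ \text{ for } |a| < h.
\]
In other words, it is the product of a complete $4$-ary tree and a path. The nodes $(a,0),\dotsc,(a,2h)$ form \emph{row $a$}, and $|a|$ is the \emph{depth} of the row. We write $\varepsilon$ for the empty word. Two gadgets are \emph{joined along row $a$} if, for each $j$, their nodes $(a,j)$ are mates.

We construct graphs $G_0, G_1, \dotsc, G_{h-1}$. The graph $G_t$ consists of $4^t$ gadgets, indexed by $D^t$. The graph $G_0$ is one gadget in which each node has an undirected self-loop with the tag $\mate$. Given $G_{t-1}$, we obtain $G_t$ in two steps:
\begin{enumerate}[label={\bfseries S\arabic*},leftmargin=*]
    \item Take four copies of $G_{t-1}$, one for each $c \in D$. Gadget $x$ of copy $c$ gets the index $xc$.
    \item For each $a \in D^t \setminus \{0^t\}$ and each pair of gadgets $\{x, x \oplus a\}$, \emph{unfold} the loops of row $a$: for each $j$, replace the loops of the two nodes $(a,j)$ with one $\mate$ edge between these nodes.
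\end{enumerate}
Here $\oplus$ is the bitwise exclusive or, applied to each letter. Step \textbf{S2} only uses loops of depth $t$, which no earlier step has touched. After it, any two distinct gadgets $x$ and $y$ of $G_t$ are joined along a row of depth $t$, namely row $x \oplus y$.

Let $G$ be the graph $G_{h-1}$ with all remaining loops erased. It is simple, its maximum degree is at most $8$, and the number of its nodes is at most
\[
    4^{h-1} \cdot \frac{4^{h+1}}{3} \cdot (2h+1) \le 64^h \le n.
\]
We add isolated nodes to get exactly $n$ nodes, and we fix any identifiers. For each $t \le h-1$, the construction partitions the gadgets of $G$ into copies of $G_t$; we call these sets of gadgets \emph{$t$-blocks}.

\subsection{High-level plan}

Consider any input bits and any valid output in $G$. The \emph{precision} of a gadget is the largest $j$ such that its node $(\varepsilon,j)$ is active; we will see below that such a node exists. The \emph{value} of the gadget is
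\[
    \sum_{j \ge 1 :\ \sym(\varepsilon,j) = 1} 2^{-j} \ \in\ [0,1).
\]
In Section~\ref{ssec:doubling} we show that each unfolding step forces one more binary digit:

\begin{lemma}\label{lem:doubling}
In any valid output in $G$, and for any $0 \le t \le h-1$, each $t$-block contains at least $2^t$ gadgets of precision larger than $t$.
\end{lemma}

In Section~\ref{ssec:cost} we show that high precision is expensive:

\begin{lemma}\label{lem:cost}
Suppose that for all input bits, with probability at least $1-1/n$, an algorithm produces a valid output in $G$ in which some gadget has precision at least $h$. Then its volume is at least $g_M(h)$.
\end{lemma}

By Lemma~\ref{lem:doubling} with $t = h-1$, every valid output has a gadget of precision at least $h$. Hence Lemma~\ref{lem:cost} applies to every algorithm that solves $\Pi_M$, and Theorem~\ref{thm:lower} follows.

\subsection{Proof of Lemma \ref{lem:doubling}}\label{ssec:doubling}

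\paragraph{Preliminary observations.}
Fix a valid output in $G$.

\begin{observation}\label{obs:noflag}
No node is flagged, and hence all nodes satisfy \textbf{C1}--\textbf{C5}.
\end{observation}
\begin{proof}
All nodes of $G$ are intact. A flagged isolated node would violate \textbf{C0}, and so would a flagged node $(a,j)$ for which $|a|+j$ is as small as possible.
\end{proof}

\begin{observation}\label{obs:denominator}
Each gadget has precision at least $1$. The value of a gadget of precision $t$ is a multiple of $2^{-t}$.
\end{observation}
\begin{proof}
The node $(\varepsilon,1)$ is active by \textbf{C1}. For $j > t$, the node $(\varepsilon,j)$ is not active, so its symbol is blank by \textbf{C3}(c).
\end{proof}

\begin{observation}\label{obs:symbols}
Let $a = a_1 \dotsm a_t$. If $\sym(a,j)$ is not blank, then
\[
    \sym(a,j) =
    \begin{cases}
        a_{t-j} & \text{if } j < t, \\
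        \# & \text{if } j = t, \\
        \sym(\varepsilon, j-t) \in \{0,1\} & \text{if } j > t.
    \end{cases}
\]
In the last case, $(\varepsilon,j-t)$ is active.
\end{observation}
\begin{proof}
By \textbf{C3}(a), the symbol stays the same when we delete the last letter of $a$ and decrease $j$ by one. We repeat this $\min\{t,j\}$ times, and then apply \textbf{C3}(b), \textbf{C3}(d), or \textbf{C3}(c), respectively.
\end{proof}

\begin{observation}\label{obs:distinct}
Let $1 \le t \le h-1$. If two gadgets of precision exactly $t$ are joined along a row of depth $t$, then their values are distinct.
\end{observation}
\begin{proof}
Let $a$ be the row. In both gadgets $(\varepsilon,t)$ is active. We have $\nxt_c(b,j) = (bc,j-1)$ whenever $|b| < h$ and $j \ge 1$, so $t$ applications of \textbf{C2} show that $(a,0)$ is active in both gadgets. By \textbf{C4}, the node $(a,0)$ of the first gadget is searching.

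Let $j$ be the largest index such that $(a,j)$ is searching in the first gadget. This node has to satisfy \textbf{C5}(b) or \textbf{C5}(c). In the former case, $j = 2h$ and $\sym(a,2h)$ is not blank. Then $(\varepsilon,2h-t)$ is active by Observation~\ref{obs:symbols}, which is impossible because $2h-t > t$.

Hence the two nodes $(a,j)$ have distinct non-blank symbols. By Observation~\ref{obs:symbols} we have $j > t$, and $\sym(\varepsilon,j-t)$ is $0$ in one gadget and $1$ in the other. Distinct finite binary expansions represent distinct numbers.
\end{proof}

We now prove the lemma by induction on $t$.

\paragraph{Base case.}
A $0$-block is a single gadget, and its precision is at least $1$ by Observation~\ref{obs:denominator}.

\paragraph{Inductive step.}
Let $1 \le t \le h-1$. A $t$-block consists of four $(t-1)$-blocks, so it contains at least $4 \cdot 2^{t-1} = 2^{t+1}$ gadgets of precision at least $t$.

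Consider those of precision exactly $t$. By \textbf{S2}, any two of them are joined along a row of depth $t$, so their values are pairwise distinct by Observation~\ref{obs:distinct}. By Observation~\ref{obs:denominator}, these values are multiples of $2^{-t}$ in $[0,1)$, and there are only $2^t$ such numbers. This leaves at least $2^{t+1} - 2^t = 2^t$ gadgets of precision larger than $t$, and Lemma~\ref{lem:doubling} follows.

\subsection{Proof of Lemma \ref{lem:cost}}\label{ssec:cost}

Let $q$ be a state that attains the maximum in the definition of $g_M(h)$. Let $W$ be the set of words of length at most $h$ that are readable from $q$, so $|W| = g_M(h)$. Call the nodes $(\varepsilon,m)$ with $h \le m \le 2h$ \emph{expensive}. Their number, over all gadgets, is
\[
    4^{h-1}(h+1) \le 8^h/4 \le \sqrt{n}/4.
\]
If an expensive node $(\varepsilon,m)$ is active in a valid output, then Observation~\ref{obs:noflag} and repeated use of \textbf{C2} give
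\begin{equation}\label{eq:parity}
    p_q(\varepsilon,m) \equiv \sum_{a \in W} \bit(a, m-|a|) \pmod 2.
\end{equation}
The right-hand side involves the input bits of $g_M(h)$ distinct nodes.

Assume that the volume of the algorithm is less than $g_M(h)$, and choose all input bits independently and uniformly at random. With probability at least $1-1/n \ge 1/2$, some expensive node is active. Hence there is a fixed expensive node $z$ that is active with probability at least $2/\sqrt{n}$.

Condition on the random bits of the algorithm and on everything it learns in the execution for $z$. This determines the output of $z$. The input bits of the undiscovered nodes are still independent and uniform, and at least one of them occurs in \eqref{eq:parity}. So \eqref{eq:parity} fails for $z$ with conditional probability $1/2$.

Therefore, with probability at least $1/\sqrt{n} > 1/n$, the node $z$ is active and violates \eqref{eq:parity}, and then the output is not valid. This contradiction proves Lemma~\ref{lem:cost} and completes the proof of Theorem~\ref{thm:lower}.

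\section{Upper bound result}

We now prove Theorem~\ref{thm:upper}. The input is an arbitrary labeled graph of maximum degree $8$ with distinct $L$-bit identifiers, where $L \ge 1$. The proof has two parts:
\begin{itemize}[noitemsep]
    \item Each node either computes its position or is entitled to a flag (Lemma~\ref{lem:flags}).
    \item Away from the flags, the positions give a valid output (Lemma~\ref{lem:valid}).
\end{itemize}

A \emph{position} is either $\infty$ or a triple $(o,a,j)$, where $o$ is a node, $a \in D^*$, $j \ge 0$, and $|a| + j \le 3L$. Positions of the latter kind are \emph{finite}. Define
\[
    \sigma_c(o,a,j) = (o,ac,j), \qquad \lambda(o,a,j) = (o,a,j+1),
\]
except that the result is $\infty$ if $|a|+j = 3L$. Let $\sigma_c(\infty) = \lambda(\infty) = \infty$. Note that $\sigma_c \lambda = \lambda \sigma_c$.

For each node $z$ we consider two walks that start at $z$:
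\begin{itemize}[noitemsep]
    \item Walk $A$ follows $\up$ as long as possible, then follows $\lft$ as long as possible, and stops.
    \item Walk $B$ follows $\lft$ as long as possible, then follows $\up$ as long as possible, and stops.
\end{itemize}
If a walk does not stop within $3L$ steps, its \emph{result} is $\infty$. Otherwise the result is $(o,a,j)$, where $o$ is the last node, $j$ is the number of $\lft$ steps, and $a$ lists in reverse order the digits of the nodes from which an $\up$ step was taken. We denote the two results by $A(z)$ and $B(z)$. The definitions give
\begin{align}
    A(z) &= \sigma_{\digit(z)} A(\up(z)) && \text{if $\up(z)$ exists,} \label{eq:A} \\
    B(z) &= \lambda B(\lft(z)) && \text{if $\lft(z)$ exists.} \label{eq:B}
\end{align}

Our algorithm flags $z$ if and only if $z$ is not intact or $A(z) \ne B(z)$. For an unflagged node we write $\pos(z) = A(z) = B(z)$.

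\begin{lemma}\label{lem:flags}
These flags satisfy \textbf{C0}.
\end{lemma}

\begin{proof}
Let $z$ be intact, and assume that those of $\up(z)$, $\lft(z)$, and $\up(\lft(z))$ that exist are unflagged. Then $A$ and $B$ agree at these nodes. We have to show that $A(z) = B(z)$.

If $z$ has neither $\up$ nor $\lft$, both results are $(z,\varepsilon,0)$.

Suppose that $u = \up(z)$ exists but $\lft(z)$ does not, and let $c = \digit(z)$. By \textbf{I2}, $u$ has no $\lft$, so walk $B$ from $z$ is one step to $u$ followed by walk $B$ from $u$. Together with \eqref{eq:A}, this gives $B(z) = \sigma_c B(u) = \sigma_c A(u) = A(z)$.

Suppose that $v = \lft(z)$ exists but $\up(z)$ does not. By \textbf{I2}, $v$ has no $\up$, and in the same way $A(z) = \lambda A(v) = \lambda B(v) = B(z)$.

Finally, suppose that both $u = \up(z)$ and $v = \lft(z)$ exist. By \textbf{I1}, there is a node $d = \lft(u) = \up(v)$, and $z$ and $v$ have the same digit $c$. Using \eqref{eq:A} and \eqref{eq:B}, we get
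\[
    A(z) = \sigma_c A(u) = \sigma_c B(u) = \sigma_c \lambda B(d)
         = \lambda \sigma_c A(d) = \lambda A(v) = \lambda B(v) = B(z). \qedhere
\]
\end{proof}

The positions of unflagged nodes behave like the coordinates in a gadget:

\begin{observation}\label{obs:pos}
Let $z$ be an unflagged node.
\begin{enumerate}[label=(\roman*)]
    \item If $\up(z)$ exists and is unflagged, then $\pos(z) = \sigma_{\digit(z)} \pos(\up(z))$. If $\lft(z)$ exists and is unflagged, then $\pos(z) = \lambda \pos(\lft(z))$.
    \item Let $\pos(z) = (o,a,j)$. If $z$ has no $\up$, then $a = \varepsilon$, and otherwise $a$ ends with $\digit(z)$. Moreover, $j = 0$ if and only if $z$ has no $\lft$.
    \item If $\pos(z) = (o,a,0)$, then no other unflagged node has this position.
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) restates \eqref{eq:A} and \eqref{eq:B}. In part (ii), the claim about $a$ follows from the definition of walk $A$, and the claim about $j$ from that of walk $B$. In part (iii), both walks consist of $\up$ steps only. Hence we can recover $z$ from $o$ by following $\dn_c$ for the successive letters $c$ of $a$.
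\end{proof}

For a node $o$ whose identifier has the bits $b_1 \dotsm b_L$, and a word $a = a_1 \dotsm a_i$, define
\[
    w(o,a) = a_i\, a_{i-1} \dotsm a_1\, \#\, b_1 \dotsm b_L.
\]
We index the letters of this word by $0,1,\dotsc,i+L$. If $(o,a) \ne (o',a')$, then $w(o,a)$ and $w(o',a')$ differ at some index that is at most $\min\{|a|,|a'|\} + L$. Indeed, if $|a| \ne |a'|$, exactly one of the words has $\#$ at index $\min\{|a|,|a'|\}$. If $|a| = |a'|$, the words have the same length, and they are distinct because identifiers are distinct.

The algorithm takes the following steps for a node $z$.
\begin{description}
    \item[Step 1: Position.]
    Check whether $z$ is intact, compute $A(z)$ and $B(z)$, and set the flag as above. By default, $z$ is neither active nor searching, its symbol is blank, and its parities are $0$. If $z$ is flagged or $\pos(z) = \infty$, stop. Otherwise, let $\pos(z) = (o,a,j)$.

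    \item[Step 2: Parities.]
    If $|a| + j \le L$, make $z$ active and set $p_q(z) = P_q^j(z)$ for each $q \in Q$. Here $P_q^0(y) = \bit(y)$, and for $t \ge 1$,
    \[
        P_q^t(y) = \Bigl( \bit(y) + \sum_c P_{\delta(q,c)}^{t-1}(\nxt_c(y)) \Bigr) \bmod 2,
    \]
    where the sum is over all $c$ for which $\delta(q,c)$ and $\nxt_c(y)$ exist.

    \item[Step 3: Symbol.]
    If $j \le |a| + L$, let $\sym(z)$ be letter $j$ of $w(o,a)$.

    \item[Step 4: Search.]
    Check whether $\mate(z)$ exists, is unflagged, and has a position $(o',a',j)$ with the same $j$, where $(o',a') \ne (o,a)$ and $|a|,|a'| \le L$. If so, let $k$ be the first index at which $w(o,a)$ and $w(o',a')$ differ, and make $z$ searching if $j \le k$.
\end{description}

\begin{lemma}\label{lem:valid}
If no node within distance $2$ of $z$ is flagged, then the output satisfies \textbf{C1}--\textbf{C5} at $z$.
\end{lemma}

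\begin{proof}
All nodes whose positions we use below are within distance $2$ of $z$. Hence they are unflagged, and Observation~\ref{obs:pos} applies to them.

\emph{Constraint} \textbf{C1}. If $o = \lft(z)$ has neither $\up$ nor $\lft$, then $\pos(o) = (o,\varepsilon,0)$ and $\pos(z) = (o,\varepsilon,1)$. As $L \ge 1$, the node $z$ is active.

The other constraints are vacuous if $\pos(z) = \infty$, so let $\pos(z) = (o,a,j)$.

\emph{Constraint} \textbf{C2}. Let $z$ be active, that is, $|a|+j \le L$. Suppose that $\nxt_c(z)$ exists. Then $\pos(\dn_c(z)) = (o,ac,j)$, which is finite because $L+1 \le 3L$. This position also equals $\lambda \pos(\nxt_c(z))$. Hence $j \ge 1$ and $\pos(\nxt_c(z)) = (o,ac,j-1)$. So $\nxt_c(z)$ is active, and its parities are given by $P^{j-1}$. For $j \ge 1$, the equation in \textbf{C2} is therefore the definition of $P_q^j(z)$. For $j = 0$, we have just seen that no $\nxt_c(z)$ exists, and the equation is $P_q^0(z) = \bit(z)$.

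\emph{Constraint} \textbf{C3}. Let $\sym(z)$ be non-blank, so $j \le |a|+L$.
\begin{enumerate}[label=(\alph*)]
    \item Since $z$ is intact, $d = \up(\lft(z))$ exists. By Observation~\ref{obs:pos}(i), $\pos(d) = (o,a^-,j-1)$, where $a^-$ is $a$ without its last letter. The word $w(o,a^-)$ is $w(o,a)$ without its first letter, so $\sym(d) = \sym(z)$.
    \item Here $j = 0$ and $a$ ends with $\digit(z)$, so $\sym(z) = \digit(z)$.
    \item Here $a = \varepsilon$ and $1 \le j \le L$. So $z$ is active, and its symbol is a bit of the identifier of $o$.
    \item Here $a = \varepsilon$ and $j = 0$, so $\sym(z) = \#$.
\end{enumerate}

\emph{Constraint} \textbf{C4}. Let $z$ and $z' = \mate(z)$ be active nodes without $\lft$. Their positions are $(o,a,0)$ and $(o',a',0)$ with $|a|,|a'| \le L$. Since $z \ne z'$, Observation~\ref{obs:pos}(iii) gives $(o,a) \ne (o',a')$. Hence Step~4 makes $z$ searching.

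\emph{Constraint} \textbf{C5}. Let $z$ be searching, let $z' = \mate(z)$, and let $o'$, $a'$, and $k$ be as in Step~4. We have
\[
    j \le k \le \min\{|a|,|a'|\} + L \le 2L,
\]
so the symbols of $z$ and $z'$ are not blank. If $j = k$, they are distinct, and (c) holds. If $\rgt(z)$ does not exist, then (b) holds. Otherwise, $j < k$ and $\rgt(z)$ exists. By \textbf{I3}, the mate of $\rgt(z)$ is $\rgt(z')$. The positions of these two nodes are $(o,a,j+1)$ and $(o',a',j+1)$; they are finite because $|a|,|a'| \le L$ and $j+1 \le 2L$. Step~4 for $\rgt(z)$ thus finds the same index $k \ge j+1$. So $\rgt(z)$ is searching, and (a) holds.
\end{proof}

By Lemmas~\ref{lem:flags} and~\ref{lem:valid}, the output is valid. Steps~1 and~4 check whether two nodes are intact and follow four walks for $O(L)$ steps each, which takes $O(L)$ probes. Step~3 needs no further probes, as walk $A$ has discovered $o$. In Step~2, the recursive calls for $P_q^j(z)$ correspond to distinct words of length at most $j \le L$ that are readable from $q$. Each call takes $O(1)$ probes, so this step takes $O(|Q| \cdot g_M(L))$ probes. As $M$ is fixed, the volume is $O(L + g_M(L))$, and Theorem~\ref{thm:upper} follows.

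\section{Conclusions}

The deterministic volume landscape of LCLs contains every integer power of $\log n$, as well as infinitely many polynomial classes. Our construction relies on short cycles, which keep the rows of a gadget aligned. The main question left open is whether the gap conjectured in \cite{RS20} holds for LCLs on unrooted trees. A concrete test case is whether sinkless orientation can be solved with deterministic volume $o(n)$.

\begin{thebibliography}{99}

\bibitem{BBOS20}
Alkida Balliu, Sebastian Brandt, Dennis Olivetti, and Jukka Suomela.
\newblock How much does randomness help with locally checkable problems?
\newblock In {\em Proc.\ PODC}, 2020.

\bibitem{BHK18}
Alkida Balliu, Juho Hirvonen, Janne~H. Korhonen, Tuomo Lempi\"ainen, Dennis Olivetti, and Jukka Suomela.
\newblock New classes of distributed time complexity.
\newblock In {\em Proc.\ STOC}, 2018.

\bibitem{BGR21}
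Sebastian Brandt, Christoph Grunau, and V\'aclav Rozho\v{n}.
\newblock The randomized local computation complexity of the {L}ov\'asz local lemma.
\newblock In {\em Proc.\ PODC}, 2021.

\bibitem{CKP19}
Yi-Jun Chang, Tsvi Kopelowitz, and Seth Pettie.
\newblock An exponential separation between randomized and deterministic complexity in the {LOCAL} model.
\newblock {\em SIAM J. Comput.}, 48(1):122--143, 2019.

\bibitem{DS23}
Sameep Dahal and Jukka Suomela.
\newblock Distributed half-integral matching and beyond.
\newblock In {\em Proc.\ SIROCCO}, 2023. Extended version: arXiv:2303.05250.

\bibitem{EMR18}
Guy Even, Moti Medina, and Dana Ron.
\newblock Best of two local models: Centralized local and distributed local algorithms.
\newblock {\em Inf. Comput.}, 262:69--89, 2018. arXiv:1402.3796.

\bibitem{GHS17}
Mika G\"o\"os, Juho Hirvonen, and Jukka Suomela.
\newblock Linear-in-$\Delta$ lower bounds in the {LOCAL} model.
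\newblock {\em Distributed Comput.}, 30(5):325--338, 2017.

\bibitem{GRB22}
Christoph Grunau, V\'aclav Rozho\v{n}, and Sebastian Brandt.
\newblock The landscape of distributed complexities on trees and beyond.
\newblock In {\em Proc.\ PODC}, 2022. arXiv:2202.04724.

\bibitem{Linial92}
Nathan Linial.
\newblock Locality in distributed graph algorithms.
\newblock {\em SIAM J. Comput.}, 21(1):193--201, 1992.

\bibitem{NS95}
Moni Naor and Larry Stockmeyer.
\newblock What can be computed locally?
\newblock {\em SIAM J. Comput.}, 24(6):1259--1277, 1995.

\bibitem{Peng26}
Sijin Peng.
\newblock New complexity classes in locally checkable labeling for local computation algorithms.
\newblock arXiv:2607.09626, 2026.

\bibitem{RS20}
Will Rosenbaum and Jukka Suomela.
\newblock Seeing far vs.\ seeing wide: Volume complexity of local graph problems.
\newblock In {\em Proc.\ PODC}, 2020.

\bibitem{RTVX11}
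Ronitt Rubinfeld, Gil Tamir, Shai Vardi, and Ning Xie.
\newblock Fast local computation algorithms.
\newblock In {\em Proc.\ Innovations in Computer Science}, 2011.

\end{thebibliography}

\end{document}
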